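\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\poly}{poly}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\grp}[1]{\langle #1\rangle}

\begin{document}
\title[Isomorphism of circulant objects]{Testing isomorphism of circulant objects:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muzychuk and Ponomarenko showed that an isomorphism between two circulant objects on $n$ points can be sought in a solvable group depending only on~$n$, and hence can be found in polynomial time. We give a short proof based on Sylow's theorem and the list of primitive groups containing a full cycle.
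\end{abstract}

\maketitle

\section{Introduction}

Graphs, designs and codes can be treated together in the language of {\it concrete categories}~\cite{B77}. An object $X$ of such a category $\fK$ has a point set $\Omega(X)$, and the isomorphisms from $X$ to $Y$ form a set $\iso_\fK(X,Y)$ of bijections $\Omega(X)\to\Omega(Y)$. Identity maps, as well as products and inverses of isomorphisms, are isomorphisms, so $\aut_\fK(X)=\iso_\fK(X,X)$ is a group. If $X$ and $Y$ have the same points and $K$ is a set of permutations of these points, we put $\iso_K(X,Y)=K\cap\iso_\fK(X,Y)$.\medskip

An object is a {\it Cayley object} over a group $C$ if its points are the elements of $C$ and all right translations are among its automorphisms. It is {\it circulant} if $C$ is cyclic. For algorithmic purposes, we consider {\it relational structures}, given by finite sequences of relations of arbitrary arities, and {\it hypergraphs}, given by families of subsets called edges. The {\it size} of such an object is the length of an explicit listing of its points and of its relations or edges. This note concerns the following problem.\medskip

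{\bf Circulant Objects Isomorphism.} {\it For two Cayley objects over the same cyclic group, output an isomorphism from one to the other, or report that there is none.}\medskip

Babai \cite{B77} related problems of this kind to the conjugacy of regular subgroups in the automorphism group. P\'alfy \cite{P87} showed that it is enough to try the automorphisms of $C$ when $n=|C|$ is coprime to~$\varphi(n)$. For other orders, larger sets of candidates were studied in \cite{HJP,M99}. Finally, Muzychuk and Ponomarenko \cite{MP} found that one solvable group serves for all circulant objects on $n$ points. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{main}
Given a cyclic group $C$ of order $n$, generators of a solvable group $K\le\sym(C)$ with the following property can be found in time $\poly(n)$. Whenever $X$ and $Y$ are Cayley objects over $C$ in a concrete category $\fK$,
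$$
\iso_\fK(X,Y)\ne\varnothing\quad\Leftrightarrow\quad\iso_K(X,Y)\ne\varnothing.
$$
\end{theorem}

As in \cite{MP}, the group is $\AGL(1,p_1)\wr\cdots\wr\AGL(1,p_s)$, where $p_1\ge\cdots\ge p_s$ are the prime factors of $n$ with multiplicities. The proof in \cite{MP} starts from Muzychuk's theorems \cite[Theorems~1.8 and~4.9]{M99} on the solvability and the blocks of the overgroups of $C$ that are minimal in a certain order. It then shows that the wreath product contains all these overgroups and that its regular cyclic subgroups are conjugate. The results of \cite{M99} depend on the classification of finite simple groups. So does the later, constructive reduction to solvable groups in \cite{MP18}, which decomposes the socle of the kernel of a block action, studies automorphisms of its simple factors, and settles two small cases by computer.\medskip

The proof in Section~\ref{sec2} uses none of these results. It still depends on the classification, but only through the list of primitive groups containing a full cycle, which is used once, to give two full cycles {\it some} common imprimitivity system after conjugation (Lemma~\ref{start}). An elementary induction then changes the block size, in at most three moves, to the largest prime divisor of~$n$ (Theorem~\ref{blocks}). After that, Sylow's theorem puts the isomorphism itself into affine form. No minimal overgroups, socles or exceptional cases appear, and nothing about $K$ is needed beyond its definition.\medskip

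The general plan of conjugating regular subgroups until they have common blocks, and then applying Sylow's theorem, comes from \cite{P87,M99}; see also Dobson's proof of P\'alfy's theorem \cite{D06} and, for other regular groups, \cite[Section~5]{DMMS}. We claim no priority for the device of conjugating one block at a time either. The statement of Theorem~\ref{blocks} follows from \cite{M99}, and Lemma~\ref{start} is a weak form of \cite[Theorem~2.4]{MP18}. Our contribution is the short route through these statements to Theorem~\ref{main}.\medskip

The two algorithmic results of \cite{MP} follow from Theorem~\ref{main}.

\begin{theorem}\label{rel}
For relational structures, the Circulant Objects Isomorphism problem can be solved in time polynomial in the sizes of the two structures.
\end{theorem}

\begin{theorem}\label{hyp}
The same is true for hypergraphs.
\end{theorem}

In \cite{MP}, relations are encoded by colored hypergraphs, and Miller's algorithm \cite{Mi83} is observed to extend to solvable groups. In Section~\ref{sec3}, we reduce both theorems directly to Luks's algorithm for subsets.\medskip

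Our terminology follows \cite{DM}, with these conventions.\medskip

Permutations act on the right, and $x^g=g^{-1}xg$.

A {\it full cycle} on a set $\Omega$ of cardinality $n$ is a cycle of length~$n$.

If a group $G$ preserves a set $\Delta$ or a partition $\fD$, then $G^\Delta$ and $G^\fD$ are the induced permutation groups; the same notation is used for single permutations.

The largest prime divisor of an integer $m>1$ is denoted by $P(m)$.

\section{Proof of Theorem~\ref{main}}\label{sec2}

\subsection{}
Let $x$ be a full cycle on $\Omega$. For a divisor $b$ of $n$, denote by $\fD_b(x)$ the partition of $\Omega$ into the orbits of $x^{n/b}$. This is the only $x$-invariant partition with classes of size~$b$: indeed, $x$ permutes the $n/b$ classes of any such partition cyclically, so $x^{n/b}$ fixes each of them. Clearly, $\fD_b(x^g)=\fD_b(x)^g$ for all $g\in\sym(\Omega)$.\medskip

We need the following part of the list of Feit \cite[Theorem~4.1]{F80} and Jones \cite[Theorem~3]{J02}.

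\begin{theorem}\label{list}
Let $G\le\sym(\Omega)$ be a primitive group of composite degree $n$ that contains a full cycle. Then either $G\ge\alt(\Omega)$, or $\PSL_d(q)\le G\le\PGaL_d(q)$ with $d\ge 2$, in the natural action on the $n=(q^d-1)/(q-1)$ points of a projective space.
\end{theorem}

\begin{lemma}\label{start}
Let $n$ be composite, and let $x,y$ be full cycles in a group $G\le\sym(\Omega)$. Then $\grp{x,y^g}$ is imprimitive for some $g\in G$.
\end{lemma}

\begin{proof}
If $G$ is imprimitive, take $g=1$. Otherwise Theorem~\ref{list} applies.

Suppose that $G\ge\alt(\Omega)$. Choose a divisor $1<b<n$ of $n$, a transposition $\tau$ inside a class of $\fD_b(x)$, and $h\in\sym(\Omega)$ with $y^h=x$. Both $y^h$ and $y^{h\tau}$ preserve $\fD_b(x)$, and one of $h$, $h\tau$ is even. Take that one for~$g$.

In the projective case, identify the underlying $\F_q$-space with the field $V=\F_{q^d}$. The multiplications by its nonzero elements induce a cyclic group $S\le\PGL_d(q)$, the Singer group. The determinant of a multiplication is the norm, which maps $V$ onto~$\F_q$. Hence $\PGL_d(q)=\PSL_d(q)S$.

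Let $e$ be the degree of $\F_q$ over its prime field. Then $e<q$, and $x^e$ is induced by a linear map $A$ of~$V$. Every orbit of $x^e$ has at least $n/e$ points, and this exceeds the number $(n-1)/q\ge 1$ of points in a hyperplane. Thus $x^e\ne 1$, and $A$ has no proper nonzero invariant subspace. So $V$ is a simple $\F_q[t]$-module, with $t$ acting as~$A$. Such a module is a field of order $q^d$ on which $t$ acts by multiplication. Consequently, $x^e$ is conjugated into $S$ by an element of $\PGL_d(q)=\PSL_d(q)S$, and hence by an element of $\PSL_d(q)\le G$.

The same holds for $y^e$. Since $x^e$ and $y^e$ have equal orders and $S$ is cyclic, we get $\grp{x^e}=\grp{y^e}^g$ for some $g\in G$. A subgroup of prime order in this group is centralized by $x$ and~$y^g$. Its orbits have prime size, so they are nontrivial blocks of $\grp{x,y^g}$.
\end{proof}

\subsection{}
The next statement shows that the size of the common blocks can be prescribed.

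\begin{theorem}\label{blocks}
Let $n>1$ and $p=P(n)$, and let $x,y$ be full cycles in a group $G\le\sym(\Omega)$. Then $\fD_p(x)=\fD_p(y^g)$ for some $g\in G$.
\end{theorem}

\begin{proof}
We use induction on~$n$. Call a divisor $b$ of $n$ {\it admissible} if $\fD_b(x)=\fD_b(y^g)$ for some $g\in G$. This property is not affected when $y$ is replaced by a $G$-conjugate. We have to show that $p$ is admissible.

Let $n<p^2$. By Sylow's theorem, we may assume that $x^{n/p}$ and $y^{n/p}$ generate a $p$-group. Its orbits have at most $p$ points, and so coincide with the orbits of either generator. Thus $p$ is admissible. From now on, $n\ge p^2$.\medskip

{\bf Claim.} {\it If $b$ is admissible and $1<b<n$, then $b\,P(n/b)$ and $P(b)$ are admissible.}\medskip

We may assume that $\fD_b(x)=\fD_b(y)=:\fD$. Then $x$ and $y$ induce full cycles on~$\fD$. By the induction hypothesis for $\grp{x,y}^\fD$, there is $g\in\grp{x,y}$ such that $x$ and $y^g$ preserve one and the same partition of $\fD$ into parts of size $P(n/b)$. Taking the union of each part, we see that $b\,P(n/b)$ is admissible.

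Now let $r=P(b)$. Both $\fD_r(x)$ and $\fD_r(y)$ refine~$\fD$. Call a class of $\fD$ {\it settled} if these two partitions agree on it, and suppose that $\Delta\in\fD$ is not settled. The group
$$
H=\grp{x^{n/b},\,y^{n/b}}
$$
fixes every class of $\fD$. Its generators induce full cycles $u$ and $v$ on~$\Delta$, and $\fD_r(u)$ and $\fD_r(v)$ are the restrictions of $\fD_r(x)$ and $\fD_r(y)$ to~$\Delta$. By the induction hypothesis for~$H^\Delta$, there is $h\in H$ such that $\fD_r(x)$ and $\fD_r(y)^h$ agree on~$\Delta$. On a settled class, the common partition is preserved by both generators of $H$, and therefore by~$h$. So replacing $y$ with $y^h$ keeps $\fD_b(y)=\fD$, keeps the settled classes settled, and settles~$\Delta$. Repeating this step, each time with $H$ defined by the current~$y$, we settle all classes. Thus $r$ is admissible, and the claim is proved.\medskip

Since $n$ is composite, Lemma~\ref{start} gives an admissible $b$ with $1<b<n$. By the claim, the prime $r=P(b)$ is admissible. If $r=p$, we are done. Otherwise $P(n/r)=p$, so $rp$ is admissible. As $rp<p^2\le n$, the claim applies once more and shows that $P(rp)=p$ is admissible.
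\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Choose a generator of $C$ to identify this group with $\Z_n=\{0,\ldots,n-1\}$, and let $c$ be the full cycle $\alpha\mapsto\alpha+1$. We define $K=K_n$ recursively, starting with $K_1=1$. For $n>1$, put $p=P(n)$ and $m=n/p$. The partition $\fD=\fD_p(c)$ consists of the residue classes modulo $m$, and we identify it with~$\Z_m$. Let $K_n$ consist of all permutations
\begin{equation}\label{K}
i+jm\ \mapsto\ i^k+(a_ij+b_i)m\qquad(0\le i<m,\ \ j\in\Z_p),
\end{equation}
where $k\in K_m$, $a_i,b_i\in\Z_p$ and $a_i\ne 0$. Thus $K_n=\AGL(1,p)\wr K_m$ is a solvable group. It is generated by the generators of $K_m$, lifted with all $a_i=1$ and $b_i=0$, together with the at most $mp^2$ maps~\eqref{K} that are trivial outside one class of~$\fD$. These generators can be listed in time $\poly(n)$.\medskip

Only the implication $\Rightarrow$ needs proof. Let $f\in\iso_\fK(X,Y)$ and $G=\aut_\fK(X)$. Then $Gf\subseteq\iso_\fK(X,Y)$. Since $c$ is an automorphism of both $X$ and $Y$, the group $G$ contains $c$ and $fcf^{-1}$. So it suffices to prove that for all $G\le\sym(\Z_n)$ and $f\in\sym(\Z_n)$,
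\begin{equation}\label{coset}
c,\ fcf^{-1}\in G\quad\Rightarrow\quad Gf\cap K_n\ne\varnothing.
\end{equation}

We use induction on $n$, the case $n=1$ being trivial. Put $y=fcf^{-1}$. Replacing $f$ by $g^{-1}f$ with $g\in G$ leaves the coset $Gf$ unchanged and replaces $y$ by~$y^g$. We make three such replacements in turn.
\begin{enumerate}
\item[(a)] By Theorem~\ref{blocks}, we arrange that $\fD_p(y)=\fD$. Then $f$ preserves $\fD$, because $\fD^f=\fD_p(y^f)=\fD_p(c)=\fD$.
\item[(b)] The permutation $c^\fD$ is the cycle $i\mapsto i+1$ of $\Z_m$, so the induction hypothesis applies to $\grp{c,y}^\fD$ and $f^\fD$. Using a suitable $g\in\grp{c,y}$, we arrange that $f^\fD\in K_m$. Since $g$ preserves $\fD$, property (a) is kept.
\item[(c)] By Sylow's theorem, using a suitable $g\in\grp{c^m,y^m}$, we arrange that $c^m$ and $y^m$ generate a $p$-group. Since $g$ fixes every class of $\fD$, properties (a) and (b) are kept.
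\end{enumerate}

Let $0\le i<m$. On the class of $\fD$ containing $i$, the $p$-group $\grp{c^m,y^m}$ induces a group of order~$p$. Hence $c^m$ agrees on this class with $y^{a_im}$ for some nonzero $a_i\in\Z_p$. Since $yf=fc$, we obtain
$$
(i+jm)^f=i^{\,c^{jm}f}=i^{\,y^{a_ijm}f}=i^{\,fc^{a_ijm}}=i^f+a_ijm .
$$
Moreover, $i^f=i^k+b_im$ for some $b_i\in\Z_p$, where $k=f^\fD\in K_m$. Thus $f$ has the form~\eqref{K}. This proves~\eqref{coset} and the theorem.\qed

\section{Proofs of Theorems~\ref{rel} and~\ref{hyp}}\label{sec3}

By Theorem~\ref{main}, in both cases it is enough to compute $\iso_K(X,Y)$. For subsets $A$ and $B$ of a set on which a group $L$ acts, write $\iso_L(A,B)=\{g\in L:\ A^g=B\}$. This set is empty or a coset $Mf$, where $M$ is the stabilizer of $A$ in~$L$. As usual, groups are stored as generating sets, which can be kept of size at most quadratic in the degree, and a coset is stored as a group and a representative. A search inside a coset reduces to a search inside a group, because
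\begin{equation}\label{shift}
\{g\in Mf:\ A^g=B\}=\iso_M(A,B^{f^{-1}})\,f.
\end{equation}
We use the following standard result of Luks; see \cite{BL83} and \cite[Section~6]{L93}.

\begin{theorem}\label{luks}
Given a solvable group $L\le\sym(\Delta)$ and sets $A,B\subseteq\Delta$, one can compute $\iso_L(A,B)$ in time $\poly(|\Delta|)$.
\end{theorem}

To pass from subsets to relations, we shrink the coset in stages, so that the current group always acts on a set of polynomial size. This idea is borrowed from Miller's algorithm~\cite{Mi83}.

\begin{lemma}\label{tuples}
Given a solvable group $L\le\sym(\Delta)$ and relations $R,S\subseteq\Delta^\ell$, one can compute $\iso_L(R,S)$ in time polynomial in $|\Delta|+\ell+|R|+|S|$.
\end{lemma}

\begin{proof}
Let $R_j$ and $S_j$ be the projections of $R$ and $S$ to the first $j$ coordinates, and put $I_j=\iso_L(R_j,S_j)$. Then $I_1\supseteq\cdots\supseteq I_\ell=\iso_L(R,S)$, and Theorem~\ref{luks} gives~$I_1$. Suppose that $I_j$ has been found and $j<\ell$. If $I_j$ is empty, so is~$I_\ell$. Otherwise $I_j=Mf$, where $M$ preserves $R_j$ and $(R_j)^f=S_j$. The solvable group $M$ acts faithfully on the disjoint union of $\Delta$ and $R_j\times\Delta$, and the latter set contains both $R_{j+1}$ and $(S_{j+1})^{f^{-1}}$. So $I_{j+1}$ is found by Theorem~\ref{luks} and formula~\eqref{shift}.
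\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{rel}]
We may assume that $X$ and $Y$ have equally many relations and that corresponding relations have equal arities. Start with the coset~$K$. For each pair $R,S$ of corresponding relations in turn, use Lemma~\ref{tuples} and formula~\eqref{shift} to retain those elements of the current coset that take $R$ to~$S$. What remains is $\iso_K(X,Y)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{hyp}]
For $0\le i\le s$, put $m_i=p_{i+1}\cdots p_s$, so that $m_0=n$ and $m_s=1$. The group $K$ permutes the residue classes modulo $m_i$ and induces $K_{m_i}$ on them. Let $T_i(X)$ be the set of pairs $(\Delta,E\cap\Delta)$, where $\Delta$ is such a class and $E$ is an edge of~$X$. We compute the sets
$$
I_i=\iso_K(T_i(X),T_i(Y))
$$
one after another; the last of them is $\iso_K(X,Y)$. Theorem~\ref{luks} gives $I_0$, since for $i=0$ there are only $2n$ possible pairs.

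Let $i\ge1$. A class modulo $m_i$ splits into $p_i$ classes modulo $m_{i-1}$, which can be listed as an arithmetic progression $\Delta_1,\ldots,\Delta_{p_i}$ in $p_i(p_i-1)$ ways. By formula~\eqref{K} for $K_{m_{i-1}}$, the group $K$ takes such lists to such lists. Let $R_i(X)$ consist of the tuples
$$
\bigl((\Delta_1,E\cap\Delta_1),\ldots,(\Delta_{p_i},E\cap\Delta_{p_i})\bigr)
$$
for all these lists and all edges $E$ of~$X$. This is a relation on $T_{i-1}(X)$ with at most $n^2$ tuples per edge. The sets $T_i(X)$ and $R_i(X)$ determine each other, and determine $T_{i-1}(X)$, by rules that commute with the action of~$K$. Hence
$$
I_i=\iso_K(R_i(X),R_i(Y))\subseteq I_{i-1}.
$$
If $I_{i-1}$ is empty, we stop. Otherwise $I_{i-1}=Mf$, the group $M$ acts faithfully on the disjoint union of $C$ and $T_{i-1}(X)$, and $I_i$ is found by Lemma~\ref{tuples} and formula~\eqref{shift}.
\end{proof}

\end{document}
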